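\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Complete synchronization of optical spatiotemporal chaos
and the bit rate it requires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complete synchronization is proven for the full two-dimensional model of two
unidirectionally coupled single-feedback systems. Above an explicit coupling
strength, it is reached exponentially from all initial states, for any pump
intensity and aperture, with or without low-pass filter. Inhomogeneities leave
an error at most proportional to their size. Moreover, the coupling signal can
be reduced to a finite number of bits per area and time. For the unfiltered
system, we derive explicit upper and lower bounds on the smallest bit rate that
gives robust synchronization. For large aperture and gain, at the working point
of steepest amplitude response, they differ only by a factor
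$44/27\approx1.63$. All results are analytical.
\end{abstract}

\maketitle

A chaotic system can be made to repeat the motion of another one
\cite{pikovsky}. In extended systems the number of unstable degrees of freedom
grows with the area. It is then not obvious that a coupling of fixed strength
will do, nor how much information it has to carry.

Much of the experimental evidence comes from {\em Liquid Crystal Light Valves
(LCLV)} with optical feedback. Neubecker and G\"utlich found a partial
synchronization of two such systems \cite{source}. The correlation fell at
strong coupling and at higher pump, and was much lower without spatial low-pass
filter. Generalized synchronization was reported in \cite{rogers}. Complete
synchronization was later observed for identical master and slave
\cite{ramazza,havermann}. In \cite{ramazza} the spatial bandwidth was limited,
and the quality again decreased with the pump. These experiments cover
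particular parameters and initial states, and the coupling signal is a full
image.

On the theoretical side, proofs of synchronization exist for other field
equations, in which a difference of the two states is added as a damping term
\cite{azouani,miguez}. For optical feedback models, upper estimates of the
attractor dimension and of the number of determining modes are known
\cite{razgulin}. For finite-dimensional systems, the necessary channel capacity
has been related to entropy \cite{stojanovski}, and for robust tracking to the
{\em restoration entropy} \cite{matveev}. An entropy per volume has been defined
and bounded from above for parabolic equations \cite{collet}. To our knowledge,
neither a global synchronization threshold nor two-sided bounds on the bit rate
have been given for a diffractive feedback system. Both are derived in this
report, without mode truncation or amplitude expansion. The sufficient
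conditions hold for every motion of the master, however disordered.

In a {\em single-feedback system}, a pump wave $E$ acquires the phase $\phi$ in
the valve, propagates freely, and illuminates the write side
\cite{dalesfirth,model}. With time in units of the response time,
\begin{equation}
\begin{split}
\partial_t\phi&=l^2\nabla^2\phi-\phi+S(x,I_w),\\
I_w&=|F|^2,\qquad F[\phi]=K(Ee^{-i\phi}).
\end{split}
\label{model}
\end{equation}
Here $l$ is the diffusion length, and $x$ lies in a disk $\Omega$ of area
${\cal A}$. The phase is measured from a reference level, at which it is held on
the rim and outside. The operator $K$ multiplies each Fourier component by
$m(k)e^{-i\sigma k^2}$, where $\sigma>0$ is the propagation length divided by
twice the optical wave number. For the open low-pass filter $m=1$; for the
closed one, $m$ is the indicator function of a disk. In both cases $K$ has a
bounded kernel and does not increase the $L^2$ norm $\|\cdot\|$.

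The pump may carry speckles. We take it to be a constant plus a function of
bounded support, with $|E|^2\le I_p$. The response $S$ may vary across the
valve. We assume that $S$ and its first two derivatives with respect to $I$ are
bounded, and that saturation makes
\begin{equation}
\Lambda=2\sqrt{I_p}\,\sup_{x,I}\sqrt I\,|\partial_IS(x,I)|
\label{Lambda}
\end{equation}
finite. Thus $\Lambda/\sqrt{I_p}$ is the steepest slope of the response as a
function of the write {\em amplitude}. The nonlinear term in Eq.~(\ref{model})
has the Lipschitz constant $\Lambda$ in $L^2(\Omega)$, so that solutions are
unique and exist for all $t\ge0$. Only $\Lambda>1$ is of interest.

We call a system {\em ideal} if $E=\sqrt{I_p}$, if $S$ does not depend on $x$,
and if the reference level is that of the uniform state, $S(I_p)=0$.
Perturbations of $\phi=0$ then have the dispersion relation
\begin{equation}
\lambda(k)=-g\,m(k)\sin\sigma k^2-1-l^2k^2,
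\label{disp}
\end{equation}
with the gain $g=2I_pS'(I_p)$. Always $|g|\le\Lambda$, with equality if the pump
sits at the steepest point of the amplitude response. For the saturation law
$I/(I+I_s)$ one finds $\Lambda/|g|=3\sqrt3\,(1+p)^2/(16\sqrt p)$, where
$p=I_p/I_s$. This ratio is 1 at $p=1/3$ and below 1.3 for $0.1\le p\le1$.

We first ask which optical coupling forces a slave $B$ onto a master $A$. In
\cite{source} the two valves received $I_{wB}+\gamma I_{wA}$ and
$I_{wA}+\gamma\langle I_{wA}\rangle$, where $\langle\cdot\rangle$ is the spatial
mean. This imbalance, noted there as a limitation, in fact excludes complete
synchronization of any pattern. For identical systems with strictly monotonic
$S$, the identity $\phi_A=\phi_B$ requires equal write intensities, hence
$I_{wA}=\langle I_{wA}\rangle$ for $\gamma>0$.

We therefore leave the master alone and illuminate the slave with one of
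\begin{subequations}
\begin{align}
I'_{wB}&=(1-\gamma)I_{wB}+\gamma I_{wA}, &\kappa&=\sqrt{1-\gamma},
\label{incoh}\\
I'_{wB}&=|(1-\gamma)F_B+\gamma F_A|^2, &\kappa&=1-\gamma,
\label{coh}
\end{align}
\end{subequations}
where $0\le\gamma\le1$. Up to a constant bias, (\ref{incoh}) is the coupling of
\cite{ramazza}. The coherent version (\ref{coh}) needs parallel polarizations
and a stable relative phase. The two systems may differ in sensitivity and
speckles. We measure this by
\begin{equation}
\epsilon=\Big\|\sup_I|S_A-S_B|\Big\|
 +\frac{\Lambda}{\sqrt{I_p}}\,\|E_A-E_B\|,
\label{eps}
\end{equation}
where the last norm is taken over the plane, and $\Lambda$, $I_p$ refer to $B$.

{\em If $\mu=1-\kappa\Lambda>0$, then for all initial states the difference
$\delta=\phi_B-\phi_A$ obeys}
\begin{equation}
\|\delta(t)\|\le e^{-\mu t}\|\delta(0)\|+\epsilon/\mu .
\label{sync}
\end{equation}
After division by $\sqrt{\cal A}$ this is a relation between RMS values, in
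which neither the aperture nor the filter appears.

The proof is a contraction argument \cite{lohmiller}. At each point,
$|\sqrt{I'_{wB}}-|F_A||\le\kappa|F_B-F_A|$. For (\ref{coh}) this is the triangle
inequality. For (\ref{incoh}) it is the triangle inequality for the vectors
$(\sqrt{1-\gamma}|F_B|,\sqrt\gamma|F_A|)$ and
$(\sqrt{1-\gamma}|F_A|,\sqrt\gamma|F_A|)$. Further,
\begin{equation}
\|F_B-F_A\|\le\sqrt{I_p}\,\|\delta\|+\|E_B-E_A\|.
\label{dF}
\end{equation}
With Eq.~(\ref{Lambda}), the two driving terms therefore satisfy
$\|S_B(I'_{wB})-S_A(I_{wA})\|\le\kappa\Lambda\|\delta\|+\epsilon$. We multiply
the equation for $\delta$ by $\delta$, integrate, and drop the negative
diffusion term. This gives
$\frac12\frac{d}{dt}\|\delta\|^2\le-\mu\|\delta\|^2+\epsilon\|\delta\|$, and
Eq.~(\ref{sync}) follows.

Experiments record the correlation coefficient $c_{AB}$, the normalized scalar
product of the fluctuations $\tilde I=I-\langle I\rangle$ of $I_{wA}$ and
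$I_{wB}$. It satisfies
$1-c_{AB}\le2\|I_{wA}-I_{wB}\|^2/\|\tilde I_{wA}\|^2$. Since $K$ has a bounded
kernel, $|F|$ is bounded uniformly in $\phi$ for a given aperture, and
Eq.~(\ref{dF}) controls the intensity difference. As long as the contrast of the
master stays away from zero, $c_{AB}$ thus tends to unity exponentially, up to a
remainder $O(\epsilon^2)$.

The coherent threshold cannot be improved in general. Take ideal systems with
open filter and let the master rest at $\phi=0$. The slave then has the
dispersion relation (\ref{disp}) with $(1-\gamma)g$ in place of $g$. If
$(1-\gamma)|g|>1+3\pi l^2/2\sigma$, it is positive at $\sigma k^2=\pi/2$ or
$3\pi/2$. A wide wave packet shows that the self-adjoint linearization on a
large disk has a positive eigenvalue, so the synchronized state is unstable. For
large apertures, the coupling $\gamma_c$ above which (\ref{coh}) synchronizes
stably from all initial states is hence enclosed by
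\begin{equation}
1-\frac{1+3\pi l^2/2\sigma}{|g|}\le\gamma_c\le1-\frac1\Lambda .
\label{gc}
\end{equation}
For $|g|=\Lambda$ and $l^2/\sigma\to0$, both sides coincide.

We now come to the main question: how much of the master's image has to be
transmitted? In a {\em link of rate $R$}, a sender watches the master, and by
time $t$ the receiver has obtained one of at most $2^{Rt}$ messages. Nothing
else reaches the slave from the master. Both ends know a nominal system $(E,S)$,
a nominal initial state $\psi_0$ and a tolerance $\epsilon$. Master and slave
may each deviate from the nominal system by $\epsilon$, in the sense of
Eq.~(\ref{eps}) with the nominal system as $B$, and from $\psi_0$ by $\epsilon$
in norm.

We call $R$ sufficient if there is a constant $C$ such that, for every
$\psi_0\in L^2(\Omega)$ and all small $\epsilon$, some link guarantees
$\|\phi_A-\phi_B\|\le C\epsilon$ at all times. This adapts the regular
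observability of \cite{matveev}. Let $R_c$ be the infimum of the sufficient
rates, and write $y_+=\max(y,0)$.

{\em With open filter, for any aperture and any nominal profiles,}
\begin{equation}
\frac{R_c\ln2}{\cal A}\le
\frac{11\,(\Lambda-1)^2}{216\,\pi l^2}+\frac{\Lambda-1}{3\sigma}.
\label{upper}
\end{equation}
{\em For the ideal system, on the other hand,}
\begin{equation}
\liminf_{{\cal A}\to\infty}\frac{R_c\ln2}{\cal A}\ge
\frac{(|g|-4/\pi-8l^2/\sigma)_+^2}{32\,\pi l^2}.
\label{lower}
\end{equation}
{\em At every rate above $R_c$, two nominal systems can be synchronized
completely, exponentially fast and without time lag, from any given bounded set
of initial states.}

For $|g|=\Lambda\to\infty$, the ratio of the two bounds tends to $44/27$. The
derivation has three steps. We identify $R_c$ with a rate of volume growth, and
then bound this rate from above and from below.

Let $\Phi_t$ be the flow of the nominal system. Its linearization is
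$\partial_t\delta={\cal L}\delta$, with
\begin{equation}
{\cal L}=l^2\nabla^2-1+\Lambda M,\qquad M\delta={\rm Im}\,[aK(b\delta)].
\label{lin}
\end{equation}
Here $a=2\chi\sqrt{I_p}\,\partial_IS(x,|F|^2)F^*/\Lambda$ and
$b=\chi Ee^{-i\phi}/\sqrt{I_p}$, and $\chi$ is the indicator function of
$\Omega$. Of these functions we shall only use $|a|,|b|\le\chi$. In particular,
$M$ has norm at most one.

We have $|e^{-i\delta}-1+i\delta|\le\delta^2/2$, and $K$ has a bounded kernel.
The change of $F$ is therefore $O(\|\delta\|)$, and its nonlinear part is
$O(\|\delta\|^2)$, uniformly in $x$ and $\phi$. The same holds for $S(x,|F|^2)$.
By Gronwall's inequality, the derivative $D_T$ of $\Phi_T$ at $\psi$ satisfies
\begin{equation}
\|\Phi_T(\psi+\delta)-\Phi_T(\psi)-D_T\delta\|\le C_T\|\delta\|^2,
\label{quad}
\end{equation}
with $C_T$ independent of $\psi$.

The compact operator $D_T$ maps the unit ball to an ellipsoid with semi-axes
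$\alpha_1\ge\alpha_2\ge\dots$. By the trace formula \cite{temam}, the volume
spanned by $n$ linearized solutions grows at the relative rate
$\sum_j(e_j,{\cal L}e_j)$, where the $e_j$ are an orthonormal basis of their
span. Hence
\begin{equation}
\alpha_1\cdots\alpha_n\le e^{Tq_n},\qquad
q_n=\sup\sum_{j=1}^n(e_j,{\cal L}e_j),
\label{trace}
\end{equation}
with the supremum over all states and all real orthonormal
$e_j\in H^1_0(\Omega)$. In terms of the Dirichlet eigenvalues $k_j^2\to\infty$,
we have $q_n\le\sum_{j\le n}(\Lambda-1-l^2k_j^2)$. We fix $N$ with $q_N\le-N$.
Then $\alpha_N\le e^{-T}$ for all $T$ and $\psi$.

The largest volume factor
$\omega(T)=\sup_\psi\max_{n\ge0}\alpha_1\cdots\alpha_n$ is submultiplicative in
$T$. We claim that
\begin{equation}
R_c\ln2=h\equiv\lim_{T\to\infty}\frac{\ln\omega(T)}T\le\sup_{n\ge0}q_n .
\label{Rh}
\end{equation}
The argument follows the finite-dimensional one of \cite{matveev}. It is
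extended here to the field equation, to unequal systems, and to a sender who
sees only the intensity.

Suppose that $R$ is sufficient. Let both systems be nominal, with the slave
starting at $\psi_0$ and the master anywhere within $\epsilon$ of it. At time
$T$, the slave is in one of at most $2^{RT}$ states. For $\epsilon\le1/C_T$,
Eq.~(\ref{quad}) shows that $2^{RT}$ balls of radius $C+1$ cover the ellipsoid.
We project onto its axes longer than one and compare volumes. As $\psi_0$ is
arbitrary, $\omega(T)\le2^{RT}(C+1)^N$, and so $R\ln2\ge h$.

Conversely, let $R\ln2>h$ and $e^{-T}\le1/8$. For a point of the ellipsoid,
round the first $N$ coordinates on a grid of mesh $1/(4\sqrt N)$ and discard the
others. The error is at most $1/4$. The number of grid points needed is at most
\begin{equation}
\prod_{j\le N}(8\sqrt N\alpha_j+1)\le(9\sqrt N)^N\omega(T)\le2^{RT-2},
\label{count}
\end{equation}
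once $T$ is fixed large enough.

The sender integrates the nominal Eq.~(\ref{model}) from $\psi_0$, using the
observed $I_{wA}$ as write intensity. By Eq.~(\ref{sync}) with $\gamma=1$, the
result $\hat\phi$ stays within $2\epsilon$ of $\phi_A$. It solves the autonomous
nominal equation up to a forcing of norm at most
$\Lambda\|\hat\phi-\phi_A\|+\epsilon$. Let $\eta_n$ be a known bound of this
forcing for $nT\le t\le(n+1)T$; here $\eta_n=(2\Lambda+1)\epsilon$.

Assume that at time $nT$ both ends know a state $\psi_n$ and a radius
$\rho_n\ge\|\hat\phi(nT)-\psi_n\|$, starting with $\rho_0=\epsilon$. With $D_T$
taken at $\psi_n$, the sender rounds $D_T[\hat\phi(nT)-\psi_n]/\rho_n$ to a grid
point $v$ and transmits its index during the next period. Both ends then set
\begin{equation}
\begin{split}
\psi_{n+1}&=\Phi_T(\psi_n)+\rho_nv,\\
\rho_{n+1}&=\rho_n/2+Te^{\Lambda T}\eta_n .
\end{split}
\end{equation}
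The new error is at most $\rho_n/4+C_T\rho_n^2+Te^{\Lambda T}\eta_n$. It does
not exceed $\rho_{n+1}$ if $\rho_n\le1/(4C_T)$. For small $\epsilon$ this holds
for all $n$, and $\rho_n=O(\epsilon)$ uniformly.

The receiver computes $\psi(t)=\Phi_{t-nT}(\psi_n)$, which is within
$e^{\Lambda T}(\rho_n+T\eta_n)$ of $\hat\phi(t)$. It illuminates the slave with
$|F[\psi(t)]|^2$ in place of the slave's own feedback. The driving terms of the
two valves then differ by at most
$\Lambda\|\psi-\phi_A\|+2\epsilon=O(\epsilon)$. The energy estimate used for
Eq.~(\ref{sync}) gives $\|\phi_A-\phi_B\|\le C\epsilon$, which proves
Eq.~(\ref{Rh}).

For nominal systems with an arbitrary known bound
$\|\phi_A(0)-\psi_0\|\le\rho$, we can take $\eta_n=\Lambda\rho e^{-nT}$. The
coding starts at an $n\ge1$ with $Te^{\Lambda T}\eta_n\le1/(8C_T)$. Because $S$
is bounded and diffusion smoothes, $\hat\phi(nT)$ lies in a known compact set. A
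finite first message thus locates it within $\rho_n=1/(4C_T)$. The later
messages queue behind this one. By Eq.~(\ref{count}) they leave at least one bit
per period unused, so the backlog is cleared in finite time. From then on the
above estimates apply, with $\rho_n$ and $\eta_n$ decaying exponentially. This
is the asserted complete synchronization.

The second step is to bound $q_n$. The usual route takes $(e,Me)\le1$ and
Berezin's inequality $\sum_j(y-k_j^2)_+\le{\cal A}y^2/8\pi$ \cite{berezin}. It
yields $h\le{\cal A}(\Lambda-1)^2/(8\pi l^2)$ for either filter setting, which
leaves a gap of a factor four to Eq.~(\ref{lower}). It ignores that diffraction
converts, on average, only half of a phase perturbation into an amplitude
perturbation, and does so with either sign. We now show that no pattern, however
irregular, can evade this.

Let the filter be open. The kernel of $K$ is then
$K_\sigma(x)=e^{ix^2/4\sigma}/(4\pi i\sigma)$, and that of $M$ is
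${\rm Im}\,Z$, with $Z(x,y)=a(x)K_\sigma(x-y)b(y)$. We regard $M$ as an operator
on real functions on the plane and denote its symmetric part by $M_s$. Let $w$
be a real radial Fourier multiplier whose kernel has the $L^1$ norm $\beta$, and
let $\nu=\int w^2\,d^2k/(2\pi)^2$. For $G=M_s+\frac12$ we shall prove the
Hilbert-Schmidt estimate
\begin{equation}
\|Gw\chi\|_{\rm HS}^2\le{\cal A}\left(\frac{3\nu}4
 +\frac{5\beta^2}{16\pi\sigma}\right).
\label{HS}
\end{equation}

The kernel $W$ of $w^2$ has $L^1$ norm at most $\beta^2$. From
$2\,{\rm Im}z\,{\rm Im}z'={\rm Re}(z^*z')-{\rm Re}(zz')$ we obtain
\begin{equation}
\begin{split}
\|Mw\|^2_{\rm HS}&=\tfrac12\|Zw\|^2_{\rm HS}-\tfrac12{\rm Re}\,X,\\
X&=\int Z(x,y)Z(x,y')W(y-y')\,dx\,dy\,dy' .
\end{split}
\end{equation}
Here $\|Zw\|_{\rm HS}^2\le\|bw\|_{\rm HS}^2\le{\cal A}\nu$. In the interference
term $X$ we put $y=Y+z/2$ and $y'=Y-z/2$. The two Fresnel kernels factorize,
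\begin{equation}
K_\sigma(x-y)K_\sigma(x-y')=K_{\sigma/2}(x-Y)\,K_{2\sigma}(z).
\end{equation}
At fixed $z$, the integral over $x$ and $Y$ is a matrix element of the unitary
operator $K_{\sigma/2}$ between $a^*(x)^2$ and $b(Y+z/2)b(Y-z/2)$. Both
functions have norm at most $\sqrt{\cal A}$. With
$|K_{2\sigma}|=1/(8\pi\sigma)$, the integral over $z$ gives
$|X|\le{\cal A}\beta^2/(8\pi\sigma)$. Therefore
\begin{equation}
\|Mw\|_{\rm HS}^2\le{\cal A}\left(\frac\nu2
 +\frac{\beta^2}{16\pi\sigma}\right).
\label{half}
\end{equation}
Transposing $M$ only exchanges $a$ and $b$. By the triangle inequality,
Eq.~(\ref{half}) thus holds for $M_s$ as well. Finally,
\[
\|Gw\chi\|^2_{\rm HS}=\|M_sw\chi\|^2_{\rm HS}
 +{\rm Tr}(\chi wM_sw\chi)+\tfrac14{\cal A}\nu .
\]
Since $|M_s(x,y)|\le1/(4\pi\sigma)$, the middle term is at most
${\cal A}\beta^2/(4\pi\sigma)$. Adding up gives Eq.~(\ref{HS}).

Now let $e$ be one of the $e_j$, extended by zero, so that $e=\chi e$. As $G$ is
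symmetric and $G\le3/2$,
\begin{align*}
(e,Ge)&=\big((1-w)e,G(1-w)e\big)+\big((2-w)e,Gwe\big)\\
&\le\tfrac32\|(1-w)e\|^2+\tfrac3{16}\|(2-w)e\|^2\\
&\quad+\tfrac43\|Gw\chi e\|^2,
\end{align*}
where the norms are taken over the plane. We subtract $1/2$ and sum over $j$.
Orthonormality bounds $\sum_j\|Gw\chi e_j\|^2$ by Eq.~(\ref{HS}), so that
\begin{equation}
\sum_j\big(e_j,[M-Q(w)]e_j\big)\le
{\cal A}\left(\nu+\frac{5\beta^2}{12\pi\sigma}\right),
\label{ortho}
\end{equation}
with $Q(w)=\frac74-\frac{15}4w+\frac{27}{16}w^2$.

With $d=l^2k^2/(\Lambda-1)$, we choose
\begin{equation}
w=\tfrac29\big(5-2\sqrt{1+3d}\big)_+ .
\label{w}
\end{equation}
This function falls from $2/3$ at $d=0$ to zero at $d=7/4$. On that interval
$Q(w)=d$, and beyond it $Q(w)=7/4\le d$. Substituting $w$ for $d$ in the
integral,
\[
\nu=\frac{\Lambda-1}{4\pi l^2}\int_0^{2/3}\!w^2
\Big(\frac{15}4-\frac{27}8w\Big)dw=\frac{11(\Lambda-1)}{216\pi l^2}.
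\]
From $(e,Me)\le1$ we have $(e,{\cal L}e)\le(\Lambda-1)(e,[M-d]e)$. Hence, for
all $n$,
\begin{equation}
q_n\le{\cal A}(\Lambda-1)\left(\nu+\frac{5\beta^2}{12\pi\sigma}\right).
\label{qn}
\end{equation}

It remains to bound $\beta$, which does not depend on the scale of $k$.
Equation~(\ref{w}) is the product of $(1-4d/7)_+$ and
$\frac{14}3(5+2\sqrt{1+3d})^{-1}$. The second factor is completely monotone in
$d$, and so a positive mixture of Gaussians in $k$. Its kernel is positive and
has the integral $2/3$. The kernel of the first factor is, up to scaling,
$J_2(r)/(\pi r^2)$. Thus $\beta\le\frac43\int_0^\infty|J_2(r)|\,dr/r$. For
$r\le2$ we use $|J_2|\le r^2/8$. For $r\ge2$ we use the Cauchy-Schwarz
inequality and the Weber-Schafheitlin integral \cite{watson}
\[
\int_0^\infty\frac{J_2(r)^2}{\sqrt r}\,dr=
\frac{\Gamma(1/2)\Gamma(9/4)}{\sqrt2\,\Gamma(3/4)^2\Gamma(11/4)}<0.6 .
\]
This yields $\beta\le\frac43[\frac14+(0.6\sqrt2)^{1/2}]<1.57$, and
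$5\beta^2/12\pi<1/3$. Equations~(\ref{Rh}) and (\ref{qn}) now give the upper
bound (\ref{upper}).

In the third step we use the unstable uniform state, as is customary for lower
bounds on attractor dimensions \cite{temam}. For the ideal system at $\phi=0$,
${\cal L}$ is self-adjoint and $D_T=e^{T{\cal L}}$. Hence $h$ is at least the
sum of the positive eigenvalues of ${\cal L}$.

We estimate this sum with coherent states \cite{liebloss}. Let $\xi$ be smooth,
normalized and supported in the unit disk. The projectors onto the packets
$e^{ik\cdot x}\xi((x-y)/r)/r$, integrated with $d^2y\,d^2k/(2\pi)^2$, add up to
the identity. Keeping only packets inside $\Omega$ with $\lambda(k)>0$ gives an
operator $0\le P\le1$, so that $h\ge{\rm Tr}(P{\cal L})$. The expectation of
${\cal L}$ in such a packet does not depend on $y$. For $r\to\infty$ it tends to
$\lambda(k)$, uniformly on the bounded set where $\lambda>0$. Letting first
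${\cal A}$ and then $r$ grow, we find
\begin{equation}
\liminf_{{\cal A}\to\infty}\frac h{\cal A}\ge
\frac1{4\pi}\int_0^\infty\lambda_+\,d(k^2).
\label{weyl}
\end{equation}

Let $f(y)=\overline{(|g|\sin\theta-y)_+}$, where the bar is the mean over
$\theta$. In each period $2\pi/\sigma$ of $k^2$ we replace $1+l^2k^2$ by its
largest value. Since $f$ decreases, the integral in Eq.~(\ref{weyl}) is at least
\[
\frac1{l^2}\int_{y_0}^\infty f(y)\,dy=
\frac1{2l^2}\,\overline{(|g|\sin\theta-y_0)_+^2},
\]
with $y_0=1+2\pi l^2/\sigma$. The function $(\sin\theta)_+$ has the mean $1/\pi$
and the mean square $1/4$. The Cauchy-Schwarz inequality with this function
gives
\[
\overline{(|g|\sin\theta-y_0)_+^2}\ge4\,(|g|/4-y_0/\pi)_+^2 .
\]
This proves Eq.~(\ref{lower}) and completes the derivation.

As an illustration, take $\Lambda=7$ and $\sigma=10\,l^2$. By
Eq.~(\ref{upper}), 1.14 bits per area $l^2$ and response time are then
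sufficient. For $l=30\,\mu$m and a disk of 4~mm diameter, this amounts to
$1.6\times10^4$ bits per response time, whatever accuracy is finally demanded.

Some limits of these results should be noted. They concern the model
(\ref{model}) and have not been tested in an experiment. The rate $R_c$ refers
to a link that copes with every state, including a start near the uniform one.
Following only typical chaotic motion may be cheaper. The code shows what is
possible, but it is not computationally efficient, and its period $T$, the
constant $C$ and the admissible $\epsilon$ may depend on the aperture. Where
$\Lambda\gg|g|$, as for very weak or very strong saturation, all bounds remain
valid, but the upper and lower ones move apart. Whether the factor $44/27$ can
be removed is left open.

In conclusion, spatiotemporal chaos in the saturable single-feedback model can
be synchronized completely at any pump intensity and without low-pass filtering.
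A balanced coupling above an explicit, aperture-independent strength is
sufficient, and inhomogeneities then reduce the correlation only in second
order. The image can be replaced by a finite bit stream. For large aperture and
large gain $|g|=\Lambda$, the least rate lies asymptotically between 1 and
$44/27$ times ${\cal A}\Lambda^2/(32\pi l^2\ln2)$ bits per response time.

The central estimate (\ref{ortho}) uses nothing but free propagation between two
bounded masks. It should therefore also be useful for other thin nonlinear media
with diffractive feedback. For parallel communication with spatiotemporal chaos
\cite{garcia}, the bounds indicate how much channel capacity has to be reserved
for keeping the receiver synchronized.

\end{document}
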